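\documentclass[12pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newcommand{\bR}{\mathbb R}
\newcommand{\bN}{\mathbb N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\fV}{\mathfrak V}
\newcommand{\fX}{\mathfrak X}
\newcommand{\Coin}{C_0^\infty}
\newcommand{\WF}{\mathrm{WF}}
\newcommand{\e}{\mathrm e}
\newcommand{\dt}{\partial^\tau}

\begin{document}

\begin{center}
{\Large\bf Passivity and Microlocal Spectrum Condition:\\[4pt] A Short Proof}\\[14pt]
Claude. Autonomous unpublished manuscript
\end{center}
\bigskip

\noindent
{\small {\bf Abstract.}
Sahlmann and Verch proved that mixtures of ground- and KMS-states satisfy the
microlocal spectrum condition, for bosonic or fermionic vector-valued fields
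subject to a wave equation on a stationary, globally hyperbolic spacetime. We
give a short proof of their theorem in its full generality. The sign of the
frequency is found by applying Chebyshev's inequality to the energy
distribution of a localized plane wave. This replaces both the asymptotic
correlation spectra of the original proof and the boundary values of
holomorphic functions used in later ones. The geometric part is reduced to one
argument about a pair of null geodesics.}

\section{Introduction}

A quantum field on a curved spacetime has in general no vacuum, and two rather
different criteria are used to select states that may take its place. The
first is thermodynamical and presupposes a time evolution: cyclic processes
should not be able to draw work from the state. This is the passivity of Pusz
and Woronowicz \cite{PW}. It is enjoyed by ground states, KMS-states and their
mixtures. The second criterion concerns short distances. It is the microlocal
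spectrum condition ($\mu$SC), a bound on wavefront sets \cite{Rad,BFK} which
for the two-point function of the Klein-Gordon field amounts to the Hadamard
condition \cite{Rad}.

After results for static spacetimes by Fulling, Narcowich and Wald \cite{FNW}
and by Junker \cite{Jun}, Sahlmann and Verch \cite[Thm.~5.1]{SV} connected the
two criteria on arbitrary stationary, globally hyperbolic spacetimes. They
considered a state $\omega$ of a vector-valued field such that
\begin{itemize}
\item[(i)] $\omega$ is a finite mixture of ground states and of KMS-states at
inverse temperatures $\beta>0$,
\item[(ii)] its two-point function $\omega_2$ solves a wave equation in both
arguments up to smooth terms,
\item[(iii)] the symmetric or the antisymmetric part of $\omega_2$ is smooth at
causal separation,
\end{itemize}
and showed that $\omega_2$ satisfies the $\mu$SC in the form
$\WF(\omega_2)\subset\cR$, with $\cR$ as in \eqref{R} below. The state need
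not be quasifree, and no canonical (anti-)commutation relations are assumed.

The central task is to pass from (i), a statement on the spectrum of the
Hamiltonian, to the sign of the frequencies in $\WF(\omega_2)$. In \cite{SV}
this is done by means of asymptotic correlation spectra and a description of
wavefront sets by testing families, both building on \cite{Ver}. A more direct
route was found by Strohmaier, Verch and Wollenberg \cite[Thm.~6.3]{SVW} for
quasifree states of the Klein-Gordon field. They continue a Hilbert space
valued distribution to complex times and apply a theorem on wavefront sets of
boundary values \cite[Thm.~2.8]{SVW}. Pinamonti, Sanders and Verch \cite{PSV}
adapted this step to vector bundles, and G\'erard's brief proof for the
Klein-Gordon field \cite[Thm.~9.13]{Ger} also rests on a boundary value
theorem.

We show that none of these tools is needed. For a ground state the reason can
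be given at once. Let $H\ge0$ be the Hamiltonian. Then
\[
 \|\psi\|\le\lambda^{-n}\,\|(H+\lambda)^n\psi\|\qquad(\lambda>0,\ n\in\bN)
\]
for every smooth vector $\psi$ of $H$. Let $\psi$ be created from the ground
state by the field, smeared with a localized plane wave of frequency
$-\lambda$. On such a vector $H+\lambda$ differentiates only the amplitude of
the wave, so it produces no power of $\lambda$. Hence $\psi$ is rapidly
decreasing in $\lambda$, and this is what the definition of the wavefront set
asks for. A positive temperature adds only an exponentially small term.

Several ingredients come from earlier work. The overall plan, the exchange of
arguments in step~{\it 3.)}\ of the proof and the idea of moving singularities
to a Cauchy surface are those of \cite{SV}. Our step~{\it 4.)}\ replaces the
case distinction in steps 4--6 of their proof. The use of the Cauchy-Schwarz
inequality to treat one argument of $\omega_2$ at a time is taken from
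\cite[Prop.~2.2]{SVW}. The spectral form of the KMS-condition is classical
\cite[Sec.~5.3.1]{BR}, and the computation with plane waves is the usual one of
non-stationary phase. For a related use of oscillatory test functions see
\cite{GHW}. We quote one theorem of microlocal analysis, the general theorem on
propagation of singularities \cite{DH,Den}, which \cite{SV} requires as well.
No result of \cite{SV} is used.

Section 2 contains the spectral estimate for passive states. Sections 3 and 4
only fix notation and recall standard facts. The theorem is stated and proved
in Section 5. The Appendix recalls why ground- and KMS-states are invariant.

\section{Passivity and a Spectral Estimate}

Let $\cA$ be a unital $*$-algebra with a one-parameter group
$\{\alpha_t\}_{t\in\bR}$ of $*$-automorphisms. Let $\omega$ be a state for
which all the functions $t\mapsto\omega(A\alpha_t(B))$ are continuous and
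bounded. For $h\in\Coin(\bR)$ put
$\hat h(t)=(2\pi)^{-1/2}\int\e^{-ipt}h(p)\,dp$. As in \cite{SV}, $\omega$ is a
{\it ground state} if
\begin{equation}\label{ground}
 \int\hat h(t)\,\omega(A\alpha_t(B))\,dt=0,\qquad h\in\Coin((-\infty,0)),
\end{equation}
and a {\it KMS-state at inverse temperature} $\beta>0$ if
\begin{equation}\label{kms}
 \int\hat h(t)\,\omega(A\alpha_t(B))\,dt
 =\int\hat h(t+i\beta)\,\omega(\alpha_t(B)A)\,dt,\qquad h\in\Coin(\bR),
\end{equation}
in each case for all $A,B\in\cA$. Note that $\hat h(t+i\beta)$ is the transform
of $\e^{\beta p}h(p)$. Finite convex combinations of such states, with possibly
different $\beta$, are called {\it strictly passive}. They are
$\alpha_t$-invariant (see the Appendix).

\begin{Prop}\label{estimate}
Let $\omega$ be strictly passive. There is a $\beta>0$ with the following
property. For each $A\in\cA$ there is a finite positive measure $\mu_A$ on
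$\bR$ such that
\begin{equation}\label{bochner}
 \omega(\alpha_s(A)^*\alpha_t(A))=\int\e^{ip(t-s)}\,d\mu_A(p),\qquad s,t\in\bR,
\end{equation}
and, for all $\lambda>0$ and $n\in\bN$,
\begin{equation}\label{cheb}
 \omega(A^*A)\le\Big(\frac2\lambda\Big)^{2n}\int(p+\lambda)^{2n}\,d\mu_A(p)
 +\e^{-\beta\lambda/2}\,\omega(AA^*).
\end{equation}
\end{Prop}

\begin{proof}
Both relations pass to finite convex combinations if one takes the smallest
$\beta$. So let $\omega$ be a ground- or KMS-state. By invariance and
positivity, $t\mapsto\omega(A^*\alpha_t(A))$ is of positive type. Bochner's
theorem gives \eqref{bochner}, with $\mu_A(\bR)=\omega(A^*A)$.

Insert \eqref{bochner} into \eqref{ground} or \eqref{kms}, applied to the pair
$A^*,A$. For a ground state this gives $\mu_A((-\infty,0))=0$. For a KMS-state
we have $\omega(\alpha_t(A)A^*)=\int\e^{-ipt}\,d\mu_{A^*}(p)$ and obtain
\[
 \int h(p)\,d\mu_A(p)=\int\e^{-\beta p}\,h(-p)\,d\mu_{A^*}(p).
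\]
In both cases (with arbitrary $\beta>0$ in the first) it follows that
\[
 \mu_A((-\infty,-\lambda/2])\le\e^{-\beta\lambda/2}\,\mu_{A^*}(\bR)
 =\e^{-\beta\lambda/2}\,\omega(AA^*).
\]
On the remaining half-line $p>-\lambda/2$ we have
$1\le(2/\lambda)^{2n}(p+\lambda)^{2n}$, so its measure is at most the first
term on the right of \eqref{cheb}.
\end{proof}

\section{Wavefront Sets and Propagation of Singularities}

\subsection{Distributions on Vector Bundles}

Let $\fX$ be a complex vector bundle over a manifold $X$, and let
$u\in(\Coin(\fX))'$. Given a chart and a local frame $(e_a)$, a non-zero
covector $(q,\xi)$ lies outside $\WF(u)$ if and only if there is a test
function $\chi$ with $\chi(q)\neq0$ such that the functions
\[
 k\mapsto u(\e^{-ik\cdot x}\chi e_a)
\]
decrease rapidly in a conic neighbourhood of $\xi$. The choice of chart and
frame is immaterial \cite[Ch.~8]{Hor}.

The following is the theorem on propagation of singularities. For scalar
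operators see \cite[Thm.~8.3.1]{Hor} and \cite[Thm.~6.1.1]{DH}, and for systems
\cite[Sec.~2 and Thm.~4.2]{Den}.\footnote{The distribution $u\circ Q$ is the
transpose of $Q$ applied to $u$. Transposition changes $\sigma$ at most by a
sign, which does not affect the statement.}

\begin{Thm}\label{pst}
Let $Q$ be a differential operator on $\fX$ whose principal symbol is a real
function $\sigma$ on $T^*X$ times the identity. Let $u\in(\Coin(\fX))'$, and
suppose that $u\circ Q$ is smooth.
\begin{itemize}
\item[\rm(a)] $\sigma$ vanishes on $\WF(u)$.
\item[\rm(b)] Consider an integral curve of the Hamiltonian vector field of
$\sigma$ in $\sigma^{-1}(0)\setminus\{0\}$ whose projection to $X$ has nowhere
vanishing velocity. If it meets $\WF(u)$, it is contained in $\WF(u)$.
\end{itemize}
\end{Thm}

\subsection{Spacetime Geometry and Wave Operators}

From now on $(M,g)$ is a globally hyperbolic spacetime of dimension $m\ge2$ and
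signature $(+,-,\dots,-)$. It carries a smooth group of isometries
$\{\tau_t\}_{t\in\bR}$ whose generator $\dt$ is everywhere timelike and
future-pointing.

Two points are {\it causally separated} if they are distinct and no causal
curve joins them. The set $\cQ\subset M\times M$ of such pairs is open, because
the causal relation is closed. A {\it Cauchy surface} is a hypersurface which
each inextendible causal curve meets exactly once, so distinct points on it are
causally separated. Maximal null geodesics and orbits of $\tau_t$ are
inextendible causal curves. Hence a maximal null geodesic meets every Cauchy
surface, and every point lies on a Cauchy surface, namely on a translate of a
given one. For these facts see \cite[Chs.~5 and 14]{ON}.

Let $\cN$ be the set of non-zero null covectors. None of them annihilates the
timelike vector $\dt$, so $\cN$ is the disjoint union of
\[
 \cN_\pm=\{(q,\xi)\in\cN:\pm\xi(\dt)>0\}.
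\]
For $(q,\xi)\in\cN$ let $\gamma$ be the maximal, affinely parametrized geodesic
with $\gamma(0)=q$ and $g(\dot\gamma(0),\cdot)=\xi$. Let ${\rm B}(q,\xi)$ be the
set of all covectors $(\gamma(s),g(\dot\gamma(s),\cdot))$. We write
$(q,\xi)\sim(q',\xi')$ if $(q',\xi')\in{\rm B}(q,\xi)$. This is an equivalence
relation, and it is preserved when both covectors change sign.

A {\it wave operator} on a vector bundle over $M$ is a second order
differential operator with principal part $g^{\mu\nu}\partial_\mu\partial_\nu$
times the identity. The sets ${\rm B}(q,\xi)$ are the Hamiltonian integral
curves of its principal symbol in $\cN$.

\section{Quantum Fields}

Let $\fV$ be a complex vector bundle over $M$ with a fibrewise conjugation
$f\mapsto\bar f$. Let $\{T_t\}_{t\in\bR}$ be a smooth group of bundle morphisms
which covers $\{\tau_t\}$ and commutes with the conjugation. It acts on
sections by $T_t^\star f=T_t\circ f\circ\tau_{-t}$. Its generator
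$D=-i\frac{d}{dt}T_t^\star|_{t=0}$ obeys
\begin{equation}\label{leibniz}
 D(\varphi f)=\varphi\,Df+i(\dt\varphi)f,\qquad\varphi\in C^\infty(M).
\end{equation}
Thus $D$ is a first order differential operator with the scalar principal
symbol $-\xi(\dt)$.

The {\it Borchers algebra} is
$\cB=\mathbb C\oplus\bigoplus_{n\ge1}\Coin(\boxtimes^n\fV)$, where
$\boxtimes^n\fV$ is the outer tensor power over $M^n$. Its product is the
tensor product, its involution is given by
$(f_1\otimes\dots\otimes f_n)^*=\bar f_n\otimes\dots\otimes\bar f_1$, and
$\alpha_t$ acts as $T_t^\star$ on each factor. A {\it state} on $\cB$ is a
normalized positive linear functional $\omega$ whose restrictions $\omega_n$ to
the summands are distributions. The functions $t\mapsto\omega(A\alpha_t(B))$
are then smooth. For $f,f'\in\Coin(\fV)$, positivity yields a seminorm and a
Cauchy-Schwarz inequality:
\begin{equation}\label{cs}
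 \|f\|:=\omega_2(\bar f\otimes f)^{1/2},\qquad
 |\omega_2(f\otimes f')|\le\|\bar f\|\,\|f'\|.
\end{equation}
Finally, put
$\omega_2^{(\pm)}(f\otimes f')=\frac12\big(\omega_2(f\otimes f')\pm
\omega_2(f'\otimes f)\big)$. On $\cQ$, the part $\omega_2^{(-)}$ vanishes for a
bosonic field and the part $\omega_2^{(+)}$ for a fermionic one.

\section{Passivity and Microlocal Spectrum Condition}

With $(M,g)$, $\fV$ and $(\cB,\{\alpha_t\})$ as above, the theorem of Sahlmann
and Verch reads as follows.

\begin{Thm}\label{main}
Let $\omega$ be a strictly passive state on $\cB$ and $P$ a wave operator on
$\fV$. Assume that $\omega_2\circ(P\otimes1)$ and $\omega_2\circ(1\otimes P)$
are smooth, and that one of $\omega_2^{(+)}$, $\omega_2^{(-)}$ is smooth on
$\cQ$. Then $\WF(\omega_2)$ is contained in
\begin{equation}\label{R}
 \cR=\{(q,\xi;q',\xi')\in\cN_-\times\cN_+:(q,\xi)\sim(q',-\xi')\}.
\end{equation}
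\end{Thm}

\begin{proof}
Write $W=\WF(\omega_2)$.

\medskip\noindent
{\it 1.) On $W$ we have $\xi'(\dt)\ge0$.}
Take $A=f\in\Coin(\fV)$ in Prop.~\ref{estimate}. The left side of
\eqref{bochner} is smooth in $s$ and $t$, so $\mu_f$ has moments of all orders
\cite[Sec.~XV.4]{Fel}. Applying
$(i\partial_s+\lambda)^n(-i\partial_t+\lambda)^n$ at $s=t=0$ shows that
$\int(p+\lambda)^{2n}d\mu_f=\|(D+\lambda)^nf\|^2$. Thus \eqref{cheb} becomes
\begin{equation}\label{key}
 \|f\|^2\le(2/\lambda)^{2n}\,\|(D+\lambda)^nf\|^2
 +\e^{-\beta\lambda/2}\,\|\bar f\|^2 .
\end{equation}

Around any point there is a chart in which $\dt=\partial/\partial x^0$. For $f$
supported in such a chart and $k\in\bR^m$, put $f_k=\e^{-ik\cdot x}f$. Since
$\omega_2$ has finite order on compact sets,
\begin{equation}\label{poly}
 \|f_k\|+\|\overline{f_k}\|\le c_f\,(1+|k|)^N,
\end{equation}
where $N$ depends only on a compact set containing the support of $f$. In
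particular, the same $N$ serves for all $D^nf$.

Let $k_0<0$ and $\lambda=-k_0$. By \eqref{leibniz},
$(D+\lambda)f_k=(Df)_k$, and hence $(D+\lambda)^nf_k=(D^nf)_k$. So
\eqref{key}, applied to $f_k$, and \eqref{poly} give
\[
 \|f_k\|\le c_{f,n}\,|k_0|^{-n}(1+|k|)^N,\qquad k_0<0,\ n\in\bN .
\]
Now let $f$ and $f'$ be supported in two such charts. By \eqref{cs}, with $N$
independent of $n$,
\[
 |\omega_2(f_k\otimes f'_{k'})|\le
 c_n\,|k_0'|^{-n}(1+|k|)^N(1+|k'|)^N,\qquad k_0'<0,\ n\in\bN .
\]
The left side therefore decreases rapidly in each cone
$k_0'<-\varepsilon|(k,k')|$, $\varepsilon>0$. Taking for $f$ and $f'$ cutoff
functions times frame sections, we obtain the claim from the definition of the
wavefront set.

\medskip\noindent
{\it 2.) We have}
\begin{equation}\label{cone}
 W\subset\{(q,\xi;q',\xi')\in\cN_-\times\cN_+:\xi(\dt)+\xi'(\dt)=0\}.
\end{equation}
Invariance of $\omega$ gives $\omega_2\circ(D\otimes1+1\otimes D)=0$. Apply
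Thm.~\ref{pst}(a) to this operator, to $P\otimes1$ and to $1\otimes P$. It
shows that on $W$ we have $\xi(\dt)+\xi'(\dt)=0$, and that each of $\xi,\xi'$
is null or zero. If $\xi'(\dt)$ were zero, both covectors would therefore
vanish, which is impossible in a wavefront set. By {\it 1.)}, $\xi'(\dt)>0$,
and \eqref{cone} follows.

\medskip\noindent
{\it 3.) No element of $W$ lies over $\cQ$.}
On $\cQ$, interchanging the two arguments reproduces $\omega_2$ up to a sign
and a smooth term. So if $(q,\xi;q',\xi')\in W$ and $(q,q')\in\cQ$, then also
$(q',\xi';q,\xi)\in W$. By \eqref{cone}, $(q,\xi)$ would belong to both $\cN_-$
and $\cN_+$.

\medskip\noindent
{\it 4.) Conclusion.}
Let $(q,\xi;q',\xi')\in W$, and let $\gamma,\gamma'$ be the maximal null
geodesics determined by $(q,\xi)$ and $(q',\xi')$. Both covectors are non-zero
by \eqref{cone}. Hence Thm.~\ref{pst}(b), applied first to $P\otimes1$ and then
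to $1\otimes P$, gives
\[
 {\rm B}(q,\xi)\times{\rm B}(q',\xi')\subset W .
\]
For any parameter $s'$, choose a Cauchy surface through $\gamma'(s')$. It meets
$\gamma$ in a point $\gamma(s)$, and {\it 3.)}\ forces $\gamma(s)=\gamma'(s')$.
The solutions $(s,s')$ of this equation thus form an uncountable subset of
$\bR^2$, so one of them is not isolated. At that solution the tangents of
$\gamma$ and $\gamma'$ are parallel. Otherwise
$(s,s')\mapsto\gamma(s)-\gamma'(s')$, formed in a chart, would be an immersion
there and hence locally injective.

We have found an element $(y,\eta;y,\eta')$ of
${\rm B}(q,\xi)\times{\rm B}(q',\xi')\subset W$ in which $\eta'$ is a multiple
of $\eta$. By \eqref{cone}, $\eta'(\dt)=-\eta(\dt)\ne0$, so $\eta'=-\eta$.
Therefore
\[
 (q,\xi)\sim(y,\eta)=(y,-\eta')\sim(q',-\xi').
\]
Together with \eqref{cone}, this says that $(q,\xi;q',\xi')\in\cR$.
\end{proof}

We end with three remarks. First, \cite{SV} also assumes that $P$ commutes with
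$T_t^\star$ and with the conjugation. Neither assumption was needed. As in
\cite{SV}, the wave equation and locality are required of $\omega$ only, not of
the states of which it is a mixture.

Secondly, passivity entered only through invariance and through \eqref{key},
and both are linear in $\omega$. The theorem therefore also holds for a state
which is a countable or continuous mixture of ground- and KMS-states, provided
their inverse temperatures have a positive lower bound.

Thirdly, the proof concerns the smooth wavefront set, as does the theorem of
\cite{SV}. The boundary value method of \cite{SVW} also controls the analytic
wavefront set on analytic spacetimes, and we make no claim about that here.

\appendix
\section{Invariance of Ground- and KMS-States}

Let $\omega$ be a ground- or KMS-state and let $B=B^*\in\cA$. The function
$u(t)=\omega(\alpha_t(B))$ is real, continuous and bounded. Its distributional
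Fourier transform is $\hat u(h)=\int\hat h(t)u(t)\,dt$. Put $A=1$ in the
defining conditions. For a ground state, \eqref{ground} says that $\hat u$
vanishes on $(-\infty,0)$, and hence on $(0,\infty)$ because $u$ is real. For a
KMS-state, \eqref{kms} says that $(1-\e^{\beta p})\hat u=0$. In both cases
$\hat u$ is supported at the origin, so $u$ is a bounded polynomial and thus
constant. Since self-adjoint elements span $\cA$, we get
$\omega\circ\alpha_t=\omega$.

\end{document}
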